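\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On compact invariant CR manifolds\\ with positive normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Brinkschulte states that a codimension $k$ holomorphic foliation with leaves of dimension $n\geq 2$ and Griffiths positive normal bundle has no compact invariant complete intersection of $k$ real hypersurfaces. We show by an elementary construction that this statement is false for every $n\geq 2$ and $k\geq 1$. We then give a short proof of a corrected statement for $k=1$: positivity forces the Levi foliation to be transversely affine. Consequently the original conclusion holds for $k=1$ if the hypersurface has first Betti number zero or lies in a compact K\"ahler manifold.
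\end{abstract}

\section{Introduction}

Let $\F$ be a holomorphic foliation of codimension $k$ on a complex manifold $X$. The exceptional minimal set problem asks when $\F$ can have a compact invariant set away from its singularities. Brunella \cite{Br} proposed positivity of the normal bundle $N_\F$ as an obstruction. He proved that on a compact K\"ahler manifold of dimension at least three, a codimension one foliation defined near a compact invariant real hypersurface cannot have positive normal bundle there.

The main theorem of \cite{B2} allows arbitrary $X$ and arbitrary $k$. It makes the following assertion.

\begin{quote}
$(\ast)$ Suppose $\dim X=n+k$ with $n\geq 2$, and let $M=\{\rho_1=\ldots=\rho_k=0\}$ be compact, where the $\rho_j$ are smooth real functions on $X$ with $\pa\rho_1\wedge\ldots\wedge\pa\rho_k\neq 0$ on $M$. If $M$ is invariant under a codimension $k$ holomorphic foliation $\F$ of a neighborhood $U$ of $M$, then $N_\F$ has no Griffiths positive metric on $U$.
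\end{quote}

We call such an $M$ a complete intersection in $X$. Our aim was to simplify the proof of $(\ast)$. This cannot be done at full strength, because \emph{$(\ast)$ is false}. Our main result is the following.

\begin{theorem}\label{main}\ \\
For all $n\geq 1$ and $k\geq 1$ there exist a complex manifold $X$ of dimension $n+k$, a nonsingular holomorphic foliation $\F$ of codimension $k$ on $X$, and a compact real-analytic $\F$-invariant complete intersection $M$ of $k$ real hypersurfaces in $X$, such that $N_\F$ is Griffiths positive on a neighborhood of $M$.
\end{theorem}

For $n=2$ and $k=1$ the example takes a few lines. Let $\HH$ be the upper half plane. The integers of a totally real cubic field act on $\HH^2\times\C$ by real translations, and the squares of its units act by positive diagonal matrices of determinant one. In the quotient, $M=\{\mathrm{Im}\,w=0\}$ is compact and invariant under the foliation $dw=0$. The metric $(\mathrm{Im}\,z_1\,\mathrm{Im}\,z_2)^2|dw|^2$ descends to the quotient and has positive curvature along the leaves.

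Theorem \ref{main} also disproves Corollary 1.2 of \cite{B2} and Theorem 1.1 of \cite{B1}, the corresponding statements for Levi-flat CR manifolds. In Section \ref{proofmain} we exhibit a step of their proofs that fails. Our $X$ is noncompact, so there is no conflict with \cite{Br}, nor with the solution of Brunella's conjecture in \cite{ABr}.

The Levi foliations of these examples are transversely affine. In codimension one this is forced, and no ambient manifold is needed to see it.

\begin{theorem}\label{affine}\ \\
Let $M$ be a smooth compact Levi-flat CR manifold of type $(n,1)$ with $n\geq 2$, whose normal bundle $N_M$ has a metric of positive curvature along the leaves. Then the Levi foliation has a transversely affine structure of class $\mathcal{C}^1$, and $H^1(M,\R)\neq 0$.
\end{theorem}

Thus $(\ast)$ is true for $k=1$ and arbitrary $X$ whenever the Levi foliation has no such structure. We also obtain the following.

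\begin{corollary}\label{cor}\ \\
Let $M$ be a smooth compact Levi-flat real hypersurface in a complex manifold $X$ of dimension $n+1\geq 3$. Assume that $H^1(M,\R)=0$, or that $X$ is compact K\"ahler. Then $N_M$ has no metric of positive curvature along the leaves. In particular, $(\ast)$ holds for $k=1$ under either assumption.
\end{corollary}

The compact K\"ahler case is known, see \cite{Br,O,BI}. It contains the nonexistence of smooth Levi-flat hypersurfaces in $\C\mathbb{P}^{n+1}$ for $n\geq 2$ \cite{S}. Our proof solves $\opa$ only along the leaves of $M$, so no question of boundary regularity arises.

In higher codimension, neither vanishing of $H^1(M,\R)$ nor an embedding of $U$ into a projective manifold restores $(\ast)$.

\begin{theorem}\label{proj}\ \\
For infinitely many $k$ there exist a projective manifold $X$ of dimension $2+k$, a nonsingular holomorphic foliation $\F$ of codimension $k$ on $X$, a compact real-analytic invariant submanifold $M$ with $H^1(M,\R)=0$, and a neighborhood $U$ of $M$, such that $M$ is a complete intersection of $k$ real hypersurfaces in $U$ and $N_\F$ is Griffiths positive on $U$.
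\end{theorem}

We do not decide whether $(\ast)$ holds for $k\geq 2$ when $X$ is compact K\"ahler and the $\rho_j$ are required to define $M$ in all of $X$.

The constructions have classical origins. For $n=k=1$, Theorem \ref{main} is the known example in a hyperbolic Inoue surface, whose curvature is computed in \cite[Example 14]{AB}. For $k=1$, our $M$ is diffeomorphic to the link of a Hilbert modular cusp. Quotients by such groups of units appear in the work of Sankaran \cite{Sa} and Oeljeklaus--Toma \cite{OT}, and in contact geometry in \cite{MNW}. We have not found their consequence for $(\ast)$ in the literature. Theorem \ref{proj} adapts the flat $\C\mathbb{P}^1$-bundle of \cite[Example 4.2]{Br}. The proof of Theorem \ref{affine} uses leafwise $L^2$-estimates as in Ohsawa--Sibony \cite{OS}. It is a real counterpart of the first step of \cite{ABr}, where a class with values in $N_\F^\ast$ is shown to vanish on part of a projective manifold.

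After the preliminaries, Sections \ref{units} and \ref{proofmain} prove Theorem \ref{main}. Section \ref{L2} contains a leafwise vanishing theorem, from which we deduce Theorem \ref{affine} and Corollary \ref{cor} in Section \ref{proofaffine}. Theorem \ref{proj} is proved in Section \ref{proofproj}. No result of \cite{B1} or \cite{B2} is used.

\section{Preliminaries}

If a holomorphic frame of a Hermitian line bundle has squared norm $e^{-\varphi}$, the curvature form is $i\Theta=i\pa\opa\varphi$. A Hermitian holomorphic vector bundle is \emph{Griffiths positive} if $\langle\Theta(\xi,\ol\xi)e,e\rangle>0$ for all nonzero $(1,0)$-vectors $\xi$ and nonzero vectors $e$ of the fiber. An orthogonal sum of positive line bundles is Griffiths positive.

A Levi-flat CR manifold $M$ of type $(n,k)$ has charts $(z,t)\in\C^n\times\R^k$ with smooth transition maps $(z'(z,t),t'(t))$ that are holomorphic in $z$. The sets $\{t=\mathrm{const}\}$ are the plaques of the Levi foliation. We take the charts to be products of balls. The normal bundle $N_M$ is the complexified normal bundle of this foliation, and the frames $\pa/\pa t$ are holomorphic along the leaves. In the situation of $(\ast)$, $M$ is Levi-flat and $N_M=N_\F|_M$.

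For $k=1$, a \emph{transversely affine structure of class $\mathcal{C}^1$} is a family of real $\mathcal{C}^1$ submersions $\tau_\mu$, constant on plaques, whose domains cover $M$ and which locally are affine functions of each other.

We need two facts from \cite[Chapters VII and VIII]{D}. The first is the Bochner--Kodaira--Nakano identity. Consider a Hermitian line bundle with Chern connection $D'+\opa$ on a K\"ahler manifold of dimension $n$ with metric $\omega$. If $i\Theta=-\omega$, the identity reads
\begin{equation}\label{BKN}
\opa\,\opa^\ast+\opa^\ast\opa=D'D'^\ast+D'^\ast D'+(n-p-q)\quad\text{on $(p,q)$-forms.}
\end{equation}
The second is Friedrichs' lemma. Let $P$ be a first order differential operator with smooth coefficients on a closed manifold. If $g$ and $Pg$ are in $L^2$, then there are smooth $g_\nu$ with $g_\nu\to g$ and $Pg_\nu\to Pg$ in $L^2$.

\section{Units of totally real number fields}\label{units}

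In this section we choose the group used in Theorem \ref{main}. Put $d=n+k$ and fix a totally real number field $K$ of degree $d$. For instance, $\Q(\cos(2\pi/p))$ has such a subfield when $p\equiv 1\bmod 2d$ is prime. Write $\lambda_1,\ldots,\lambda_d$ for the images of $\lambda\in K$ under the $d$ real embeddings. These embed the ring of integers $\mathcal{O}_K$ as a lattice in $\R^d$.

\begin{lemma}\label{lattice}\ \\
There exist a group $A$ of totally positive units of $\mathcal{O}_K$ and real numbers $a_{lj}>0$ $(1\leq l\leq k,\ 1\leq j\leq n)$ such that
\begin{enumerate}
\item[(i)] $\varepsilon\mapsto(\log\varepsilon_1,\ldots,\log\varepsilon_n)$ is an isomorphism of $A$ onto a lattice of $\R^n$;
\item[(ii)] $\varepsilon_{n+l}\prod_{j=1}^n\varepsilon_j^{a_{lj}}=1$ for all $\varepsilon\in A$ and all $l$.
\end{enumerate}
\end{lemma}

{\it Proof.} By Dirichlet's unit theorem, the vectors $(\log\varepsilon_1,\ldots,\log\varepsilon_d)$, with $\varepsilon$ a totally positive unit, form a lattice $L$ in the hyperplane $H=\{x_1+\ldots+x_d=0\}$. The vectors
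$$e_j-\tfrac1k(e_{n+1}+\ldots+e_d)\in H,\qquad j=1,\ldots,n,$$
span the subspace defined by $x_{n+l}=-\frac1k(x_1+\ldots+x_n)$, $1\leq l\leq k$. Since $\Q L$ is dense in $H$, we can approximate them by vectors of $\Q L$. If the approximation is close enough, the new vectors form a basis of a subspace
$$\Big\{x_{n+l}=-\sum_{j=1}^n a_{lj}x_j,\quad 1\leq l\leq k\Big\}$$
with all $a_{lj}$ close to $1/k$, hence positive. After multiplication by a common denominator they lie in $L$. The corresponding units generate the required group $A$. \hfill$\square$

\section{Proof of Theorem \ref{main}}\label{proofmain}

We use coordinates $(z,w)$ on $\HH^n\times\C^k$ and put $y_j=\mathrm{Im}\,z_j$. The group $\Gamma=\mathcal{O}_K\rtimes A$ acts holomorphically by
$$z_j\mapsto\varepsilon_jz_j+\lambda_j,\qquad w_l\mapsto\varepsilon_{n+l}w_l+\lambda_{n+l}\qquad(\lambda\in\mathcal{O}_K,\ \varepsilon\in A).$$
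By Lemma \ref{lattice}(i), it acts on $(\log y_1,\ldots,\log y_n)$ through a lattice of translations of $\R^n$, with kernel $\mathcal{O}_K$. This kernel acts on $(\mathrm{Re}\,z,\mathrm{Re}\,w)$ as a lattice of translations of $\R^d$. Hence the action is free and properly discontinuous. In the complex manifold
$$X=\Gamma\backslash(\HH^n\times\C^k),$$
the submanifold $M=\Gamma\backslash(\HH^n\times\R^k)$ is a bundle of $d$-tori over an $n$-torus, so it is compact.

The foliation $\{w=\mathrm{const}\}$ descends to a nonsingular foliation $\F$ of codimension $k$ on $X$, and $M$ is a union of its leaves. The action is diagonal, so $N_\F=L_1\oplus\ldots\oplus L_k$, where $L_l$ is the holomorphic line bundle locally spanned by $\pa/\pa w_l$.

Set
$$p_l=\prod_{j=1}^n y_j^{a_{lj}},\qquad \rho_l=p_l\,\mathrm{Im}\,w_l,\qquad |\rho|^2=\rho_1^2+\ldots+\rho_k^2.$$
By Lemma \ref{lattice}(ii), the element $(\lambda,\varepsilon)$ multiplies $p_l$ by $\varepsilon_{n+l}^{-1}$. It multiplies $\mathrm{Im}\,w_l$ and $dw_l$ by $\varepsilon_{n+l}$. Therefore $\rho_l$ and $p_l^2|dw_l|^2$ descend to $X$. We have $M=\{\rho_1=\ldots=\rho_k=0\}$, and $\pa\rho_l=\frac{1}{2i}p_l\,dw_l$ at points of $M$. So $M$ is a complete intersection in $X$.

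Finally we give $L_l$ the metric $e^{-|\rho|^2}p_l^2|dw_l|^2$. Its curvature is
$$i\Theta(L_l)=i\pa\opa\Big(-2\sum_{j=1}^na_{lj}\log y_j+|\rho|^2\Big).$$
At points of $M$ we have $\pa\opa\rho_m^2=2\pa\rho_m\wedge\opa\rho_m$, and thus
$$i\Theta(L_l)=\sum_{j=1}^n\frac{a_{lj}}{2y_j^2}\,i\,dz_j\wedge d\ol z_j+\sum_{m=1}^k\frac{p_m^2}{2}\,i\,dw_m\wedge d\ol w_m .$$
This form is positive definite because all $a_{lj}$ are positive. By continuity, $L_1,\ldots,L_k$ are positive on a neighborhood $U$ of $M$. Their orthogonal sum $N_\F$ is then Griffiths positive on $U$. \hfill$\square$

\medskip
{\it Remark.} The proof of $(\ast)$ relies on \cite[Proposition 4.3]{B2}, which asserts that for large $\ell$ every CR section of $(\det N_\F)^\ell$ of class $\mathcal{C}^{k+4}$ extends holomorphically. Section 7 of \cite{B1} contains a similar assertion. Both fail in our example with $k=1$. There $\varepsilon_{n+1}^{-1}=\varepsilon_1\cdots\varepsilon_n$. On $\HH^n\times\R$ consider
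$$s=\sum_{\varepsilon\in A}\varepsilon_{n+1}^{-\ell}\exp\big(2\pi i(\varepsilon_1z_1+\ldots+\varepsilon_nz_n+\varepsilon_{n+1}w)\big).$$
A derivative of order less than $\ell$ of the general term is bounded by a constant times $\prod_{j\leq n}\varepsilon_j^{m_j}e^{-2\pi\varepsilon_jy_j}$, with all $m_j\geq1$. Locally uniformly in $y$, this is $O(\exp(-\sum_{j\leq n}|\log\varepsilon_j|))$, which is summable over $A$. So $s$ is of class $\mathcal{C}^{\ell-1}$ and holomorphic in $z$. It is $\mathcal{O}_K$-periodic because algebraic integers have integral trace, and $s(\varepsilon\cdot(z,w))=\varepsilon_{n+1}^\ell s(z,w)$. Hence $s\,(\pa/\pa w)^\ell$ is a CR section of $N_\F^\ell$ over $M$.

Choose $\varepsilon\in A$ with $\varepsilon_1,\ldots,\varepsilon_n<1$. On the torus $\{y_1=\ldots=y_n=1\}$, the frequency $\varepsilon^m$ has size comparable to $\varepsilon_{n+1}^m$, and the Fourier coefficient of $s$ at this frequency is asymptotic to $\varepsilon_{n+1}^{-m\ell}$ as $m\to\infty$. This decay is only polynomial. So $s$ is not $\mathcal{C}^\infty$, and it has no holomorphic extension.

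\section{A vanishing theorem along the leaves}\label{L2}

In this section $M$ is as in Theorem \ref{affine}. The operators $\pa$, $\opa$ and $d_L=\pa+\opa$ are taken along the leaves, while $d$ is the exterior derivative of $M$.

In a chart $(z,t)$, write the given metric as $|\pa/\pa t|^2=e^{-2u}$. A change of chart adds a function of $t$ to $u$. Hence $d_Lu$ and $\omega=i\pa\opa u$ are globally defined, and so is the density $e^{-u}|dt|$. By assumption, $\omega$ is a K\"ahler metric on each leaf. We integrate over $M$ against $dV_\omega\,e^{-u}|dt|$.

A leafwise form with values in $N_M^\ast$ is locally $g=g_0\otimes dt$. The operators $\pa,\opa,d_L$ act on $g_0$. This is independent of the chart, since $dt'/dt$ is constant on plaques. As $|dt|^2=e^{2u}$, a form supported in a chart has norm
\begin{equation}\label{norm}
\|g\|^2=\int\Big(\int|g_0|_\omega^2\,e^{u}\,dV_\omega\Big)|dt|.
\end{equation}
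The key point is that the weight $e^u$ in (\ref{norm}) still has negative curvature.

\begin{proposition}\label{vanish}\ \\
Let $\gamma$ be a smooth leafwise $1$-form with values in $N_M^\ast$ such that $d_L\gamma=0$. Then there is an $L^2$ section $f$ of $N_M^\ast$ with $d_Lf=\gamma$ in the sense of distributions.
\end{proposition}

{\it Proof.} The inner integral in (\ref{norm}) is the $L^2$-norm on a plaque for the trivial line bundle with metric $e^u$. This bundle has curvature $-\omega$, and $D'=\pa+\pa u\wedge\cdot\,$. By Fubini's theorem, formal adjoints on $M$ are computed plaque by plaque. So (\ref{BKN}) holds as an identity of differential operators on $M$. Integrating it gives
\begin{equation}\label{est}
\|\opa g\|^2+\|\opa^\ast g\|^2\geq\|D'g\|^2+(n-p-q)\|g\|^2
\end{equation}
for smooth $g$ of bidegree $(p,q)$. By Friedrichs' lemma, whenever $g$, $\opa g$ and $\opa^\ast g$ are in $L^2$, so is $D'g$, and (\ref{est}) remains valid.

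In bidegree $(0,0)$, (\ref{est}) shows that $\opa$ has closed range in $L^2$. Choose $f\in L^2$ such that $\opa f$ is the orthogonal projection of $\gamma^{0,1}$ onto this range. Then $\pa f=D'f-\pa u\,f$ is in $L^2$. Thus $g=\gamma-d_Lf$ is in $L^2$ and satisfies $d_Lg=0$.

By the choice of $f$ we have $\opa^\ast g^{0,1}=0$, and the $(0,2)$-part of $d_Lg=0$ is $\opa g^{0,1}=0$. Since $n\geq2$, (\ref{est}) gives $g^{0,1}=0$. The $(1,1)$-part of $d_Lg=0$ now reads $\opa g^{1,0}=0$, and $\opa^\ast g^{1,0}=0$ for reasons of degree. Applying (\ref{est}) again gives $g^{1,0}=0$. \hfill$\square$

\section{Proofs of Theorem \ref{affine} and Corollary \ref{cor}}\label{proofaffine}

{\it Proof of Theorem \ref{affine}.} Extend $d_Lu$ to a smooth real $1$-form $\alpha$ on $M$. In a chart, $\alpha=du+b\,dt$ for a smooth function $b$, so $d\alpha=db\wedge dt$. Since $d\alpha$ is global, the forms $d_Lb\otimes dt$ define a global real leafwise $1$-form $\gamma$ with values in $N_M^\ast$, and $d_L\gamma=0$. Proposition \ref{vanish} gives $f=f_0\,dt$ with $d_Lf=\gamma$. Passing to the real part, we may assume that $f$ is real.

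In each chart $d_L(b-f_0)=0$, so $b-f_0$ is a locally square integrable function of $t$ alone. Let $C(t)$ be a primitive of it, and put $v=u+C(t)$. Then $v$ is continuous and smooth along the leaves. Regarding $f$ as a $1$-form on $M$, we have
$$dv=\alpha-f,\qquad i\pa\opa v=\omega.$$
The form $\alpha-f$ is global. Hence the functions $v_\mu$ obtained from different charts have locally constant differences $v_\mu-v_\nu$.

Let $\tau_\mu$ be a primitive of $e^{C(t)}$ in the chart with index $\mu$. It is a $\mathcal{C}^1$ submersion, constant on plaques, and $|d\tau_\mu|=e^{v_\mu}\,e^{-u}|dt|$. Since $e^{-u}|dt|$ is global, $d\tau_\mu=\pm e^{v_\mu-v_\nu}d\tau_\nu$. So the $\tau_\mu$ form a transversely affine structure.

Let $\kappa\in H^1(M,\R)$ be the class of the cocycle $(v_\mu-v_\nu)$. If $\kappa=0$, then after adding constants the $v_\mu$ define a continuous function on $M$ that is strictly plurisubharmonic on each leaf. This is impossible at a point where the function is maximal. Hence $\kappa\neq0$. \hfill$\square$

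\medskip
{\it Proof of Corollary \ref{cor}.} Suppose that $N_M$ is positive along the leaves. The case $H^1(M,\R)=0$ is excluded by Theorem \ref{affine}. So let $X$ be compact, connected and K\"ahler. We use Brunella's convexity lemma in its form for smooth hypersurfaces (\cite[Proposition 1.1]{O}, \cite[Proposition 1]{BI}): leafwise positivity of $N_M$ implies that $V=X\setminus M$ has a smooth exhaustion function $\psi$ that is strictly plurisubharmonic outside a compact set.

We claim that $H^1(X,\R)\to H^1(M,\R)$ is onto. The argument is close to the second ending in \cite[Section 3]{Br}. By the exact sequence
$$H^1(X,\R)\to H^1(M,\R)\to H^2_c(V,\R)\to H^2(X,\R)$$
and Poincar\'e duality, it suffices to show that $H_{2n}(V,\R)\to H_{2n}(X,\R)$ is injective. By the theorems of Grauert and Remmert, contracting a compact analytic set $E\subset V$ to finitely many points gives a Stein space of dimension $n+1$. Such a space has no homology in degrees above $n+1$ \cite{N}. As $2n>n+1$, we get $H_{2n}(V,E;\R)=0$. So $H_{2n}(V,\R)$ is spanned by the $n$-dimensional irreducible components $E_j$ of $E$.

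Suppose that $\sum c_jE_j$, with $c_j\in\R$, is homologous to zero in $X$. The $\pa\opa$-lemma gives $\sum c_j[E_j]=i\pa\opa\phi$ with $\phi$ real, and $\phi$ is pluriharmonic on the connected set $X\setminus E$. Let $c$ be a large regular value of $\psi$. The compact set $Q=M\cup\{\psi\geq c\}$ is disjoint from $E$. By strict plurisubharmonicity, each boundary point of $Q$ is the center of a holomorphic disc whose other points are interior to $Q$. Hence $\phi|_Q$ attains its maximum at an interior point, and $\phi$ is constant on $X\setminus E$. By the Lelong--Poincar\'e formula all $c_j$ vanish. This proves the claim.

By the claim and Hodge theory, $\kappa$ is the restriction of the class of the real part of a holomorphic $1$-form on $X$. This real form has pluriharmonic local primitives $q_\mu$. After refining the covering and adding constants, the functions $v_\mu-q_\mu$ therefore define a continuous function on $M$. It is strictly plurisubharmonic on each leaf, which is again impossible. \hfill$\square$

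\section{Proof of Theorem \ref{proj}}\label{proofproj}

Let $\BB\subset\C\mathbb{P}^2$ be the ball of negative lines for the form $\langle\xi,\eta\rangle=\xi_1\ol\eta_1+\xi_2\ol\eta_2-\xi_3\ol\eta_3$. By \cite{Mu,Y}, there is a torsion-free cocompact lattice $G\subset PU(2,1)$ such that the projective surface $Y=G\backslash\BB$ has $b_1(Y)=0$ and Euler number $3$.

Let $F$ be the threefold of flags $(x,P)$, where $x\subset P\subset\C^3$ are a line and a plane. The antiholomorphic involution $(x,P)\mapsto(P^\perp,x^\perp)$ has fixed set
$$\Sigma=\{(x,x^\perp)\mid x\in\pa\BB\}.$$
So $\Sigma$ is a $G$-invariant, real-analytic, totally real $3$-sphere. For $m\geq1$ put
$$X=G\backslash(\BB\times F^m),\qquad M=G\backslash(\BB\times\Sigma^m),\qquad k=3m,$$
and let $\F$ be the foliation induced by the sets $\BB\times\{\mathrm{pt}\}$. The manifold $X$ is projective, since its relative anticanonical bundle over $Y$ is relatively ample. The submanifold $M$ is compact and invariant, and $TM+iTM=TX$ along $M$. As $\Sigma^m$ is simply connected, $b_1(M)=b_1(Y)=0$.

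\medskip
{\it Step 1: for infinitely many $m$, $M$ is a complete intersection in a neighborhood.}
Taking endpoints of geodesic rays identifies $G\backslash(\BB\times\Sigma)$ with the unit tangent bundle $\pi:T\to Y$. The orthogonal complement of a unit vector $\xi\in T_yY$ is the sum of $\R i\xi$ and a complex line canonically isomorphic to $\det T_yY$. Hence the vertical tangent bundle of $T$ is $\pi^\ast W$, where $W=\R\oplus\det TY$ has real rank $3$. Multiplication by $i$ identifies the real normal bundle of $M$ in $X$ with the vertical tangent bundle of $M\to Y$. This is the pullback of $\pi^\ast W^{\oplus m}$ under the first projection $M\to T$.

The Euler class generates $H^4(Y,\Q)$ and pulls back to zero on $T$. So $p_1(\pi^\ast W)=0$ in $H^4(T,\Q)$. Since $\dim T=7$, the Pontryagin character gives $\widetilde{KO}(T)\otimes\Q\simeq H^4(T,\Q)$. Thus the stable class of $\pi^\ast W$ has finite order. Let $m\geq3$ be a multiple of this order. Then $\pi^\ast W^{\oplus m}$ is stably trivial of rank greater than $7$, hence trivial. A tubular neighborhood of $M$ is therefore diffeomorphic to $M\times\R^k$, and the second projection gives defining functions $\rho_1,\ldots,\rho_k$. Since $TM+iTM=TX$, the forms $\pa\rho_j$ are independent on $M$.

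\medskip
{\it Step 2: $N_\F|_M$ is Griffiths positive along the leaves.}
The bundle $N_\F$ is a sum of $m$ bundles, each induced by $TF$. The fibers of the two projections of $F$ give an equivariant exact sequence
\begin{equation}\label{seq}
0\to\Hom(x,P/x)\oplus\Hom(P/x,\C^3/P)\to TF\to\Hom(x,\C^3/P)\to0.
\end{equation}
Over a point $(z,(x,x^\perp))\in\BB\times\Sigma$ we define $U(2,1)$-invariant metrics as follows. On $x$ we take
$$|\xi|^2=\frac{|\langle\xi,(z_1,z_2,1)\rangle|^2}{1-|z|^2}.$$
The numerator does not vanish for $\xi\neq0$, because a null vector is never orthogonal to a negative one. On $P/x=x^\perp/x$ we take the metric induced by $\langle\cdot,\cdot\rangle$. The line $\C^3/P$ is conjugate dual to $x$, and we give it the dual metric.

Put $\theta=-i\pa\opa\log(1-|z|^2)>0$. Along a leaf, the curvatures of $x$, $P/x$ and $\C^3/P$ are $-\theta$, $0$ and $\theta$. So the three line bundles in (\ref{seq}) have curvatures $\theta$, $\theta$ and $2\theta$, and they descend to $M$ with their metrics.

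We now use the standard rescaling argument for extensions (cf.\ \cite{U}). Split (\ref{seq}) smoothly over $M$, and multiply the metric of the subbundle by $\delta^2$. Up to isometry, this multiplies the off-diagonal term of $\opa$ by $\delta$. As $\delta\to0$, the leafwise curvature therefore converges, uniformly on the compact manifold $M$, to that of the direct sum. For small $\delta$ it is Griffiths positive.

\medskip
{\it Step 3: positivity near $M$.}
As in \cite{Br}, extend this metric smoothly to a neighborhood of $M$ and multiply it by $\exp(-C\sum\rho_j^2)$. At points of $M$ this adds $2C\sum i\pa\rho_j\wedge\opa\rho_j\otimes\mathrm{Id}$ to the curvature. The form $\sum i\pa\rho_j\wedge\opa\rho_j$ is semipositive with kernel $T\F$, and on $T\F$ the curvature is positive by Step 2. By compactness, for large $C$ the new metric is Griffiths positive at all points of $M$, and hence on a neighborhood $U$ of $M$. \hfill$\square$

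\begin{thebibliography}{MNW}

\bibitem[AB]{AB} M. Adachi, S. Biard, \emph{On Levi flat hypersurfaces with transversely affine foliation}, Math. Z. 301 (2022); arXiv:2011.06379.

\bibitem[ABr]{ABr} M. Adachi, J. Brinkschulte, \emph{Dynamical aspects of foliations with ample normal bundle}, arXiv:2105.10226.

\bibitem[BI]{BI} S. Biard, A. Iordan, \emph{Nonexistence of Levi flat hypersurfaces with positive normal bundle in compact K\"ahler manifolds of dimension $\geq3$}, Internat. J. Math. 31 (2020); arXiv:1406.5712.

\bibitem[B1]{B1} J. Brinkschulte, \emph{On the normal bundle of Levi-flat real hypersurfaces}, Math. Ann. 375 (2019); arXiv:1804.06884. Numbering follows the arXiv version.

\bibitem[B2]{B2} J. Brinkschulte, \emph{On holomorphic foliations admitting invariant CR manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 1637--1657; arXiv:1910.01930. Numbering follows the arXiv version.

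\bibitem[Br]{Br} M. Brunella, \emph{On the dynamics of codimension one holomorphic foliations with ample normal bundle}, Indiana Univ. Math. J. 57 (2008); arXiv:0706.1546.

\bibitem[D]{D} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem[MNW]{MNW} P. Massot, K. Niederkr\"uger, C. Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. 192 (2013), 287--373.

\bibitem[Mu]{Mu} D. Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

\bibitem[N]{N} R. Narasimhan, \emph{On the homology groups of Stein spaces}, Invent. Math. 2 (1967), 377--385.

\bibitem[OT]{OT} K. Oeljeklaus, M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161--171.

\bibitem[O]{O} T. Ohsawa, \emph{Nonexistence of certain Levi flat hypersurfaces in K\"ahler manifolds from the viewpoint of positive normal bundles}, Publ. Res. Inst. Math. Sci. 49 (2013), 229--239.

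\bibitem[OS]{OS} T. Ohsawa, N. Sibony, \emph{K\"ahler identity on Levi flat manifolds and application to the embedding}, Nagoya Math. J. 158 (2000), 87--93.

\bibitem[Sa]{Sa} G. K. Sankaran, \emph{Higher-dimensional analogues of Inoue--Hirzebruch surfaces}, Math. Ann. 276 (1987), 515--528.

\bibitem[S]{S} Y.-T. Siu, \emph{Nonexistence of smooth Levi-flat hypersurfaces in complex projective spaces of dimension $\geq3$}, Ann. of Math. 151 (2000), 1217--1243.

\bibitem[U]{U} H. Umemura, \emph{Some results in the theory of vector bundles}, Nagoya Math. J. 52 (1973), 97--128.

\bibitem[Y]{Y} S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977), 1798--1799.

\end{thebibliography}

\end{document}
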